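\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Act}{\mathcal{A}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the odd-symplectic systolic inequality]
{A short proof of the local systolic optimality of Zoll odd-symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Near a Zoll odd-symplectic form, the volume of a cohomologous form lies between the values of the Zoll polynomial at the least and at the greatest action of a short closed characteristic, and equality characterizes Zoll forms. This was conjectured by Benedetti and Kang and proved by Sanjay in a $C^2$-neighbourhood. We give a short, self-contained proof, which works in a $C^1$-neighbourhood. An explicit average along the perturbed flow takes the place of Bottkol's theorem, and one integration by parts controls the error term in the volume.
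\end{abstract}

\maketitle

\section{Introduction}

\subsection{Odd-symplectic forms}
The unparametrized trajectories of a Hamiltonian system on a regular energy level are determined by the restriction of the symplectic form to that level. The following notion retains this restriction and forgets the ambient manifold. Throughout, $\Sigma$ is a closed, connected, oriented manifold of dimension $2n-1$ with $n\geq 2$, all objects are smooth, and $S^1=\R/\mathbb{Z}$.

\begin{definition}
An \textbf{odd-symplectic form} on $\Sigma$ is a closed $2$-form $\Omega$ whose kernel is a line field.
\end{definition}

The orientation of $\Sigma$ and the form $\Omega^{n-1}$ orient this line field. Its leaves are the \emph{characteristics} of $\Omega$. A closed characteristic is always traversed once.

\begin{definition}
An odd-symplectic form is \textbf{Zoll} if its oriented characteristics are the fibres of an oriented $S^1$-bundle with total space $\Sigma$.
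\end{definition}

\subsection{Local systolic inequalities for odd-symplectic forms}
Let $\Omega_0$ be Zoll, let $C_0\in H^2(\Sigma,\R)$ be its class, and let $\Xi^2_{C_0}(\Sigma)$ be the set of closed $2$-forms in this class. Each $\Omega=\Omega_0+d\alpha$ has a volume $\Vol_{\Omega_0}(\Omega)$ and an action functional $\Act_\Omega$. We write $\inf\Act_\Omega$ and $\sup\Act_\Omega$ for the extreme actions of its short closed characteristics, and $P$ for the Zoll polynomial of $\Omega_0$. The definitions are recalled in Section~\ref{s:prelim}. We prove the following theorem in Section~\ref{s:main}.

\begin{theorem}\label{t:main}
Let $\Omega_0$ be a Zoll odd-symplectic form on $\Sigma$ with $C_0^{n-1}=0$. There is a $C^1$-neighbourhood $\mathcal U\subset\Xi^2_{C_0}(\Sigma)$ of $\Omega_0$ such that every $\Omega\in\mathcal U$ is odd-symplectic and satisfies
\begin{equation}\label{e:main}
P(\inf\Act_\Omega)\leq \Vol_{\Omega_0}(\Omega)\leq P(\sup\Act_\Omega).
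\end{equation}
If moreover $\Vol_{\Omega_0}(\Omega)=0$, then
\begin{equation}\label{e:main0}
\inf\Act_\Omega\leq 0\leq\sup\Act_\Omega .
\end{equation}
Any one of these inequalities is an equality if and only if $\Omega$ is Zoll. The same holds when $C_0^{n-1}\neq0$, provided that action and volume are computed with the same primitive $\alpha$ of $\Omega-\Omega_0$.
\end{theorem}

With a $C^2$-neighbourhood, the case $C_0^{n-1}=0$ is the main theorem of Sanjay \cite[Theorem 1.3]{San25}. The statement was conjectured by Benedetti and Kang \cite[Conjecture 1]{BK19}, who proved it in the $C^2$-topology when $C_0^{n-1}\neq0$ and when $n=2$. The $C^1$-topology cannot be replaced by the $C^0$-topology; see Section~\ref{s:appl}.

The problem comes from contact geometry, where \'Alvarez Paiva and Balacheff \cite{APB14} showed that critical points of the systolic ratio are Zoll. Local maximality of Zoll contact forms was proved on $S^3$ in \cite{ABHS18}, on all three-manifolds in \cite{BK21}, and in all dimensions by Abbondandolo and Benedetti \cite{AB23}. Building on the normal form of \cite{AB23} and on Moser's homotopy argument, Abbondandolo, Benedetti and Edtmair \cite{ABE23} weakened the hypothesis on the contact form from $C^3$- to $C^2$-closeness. This corresponds to the regularity in Theorem~\ref{t:main}.

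We keep the plan of \cite{AB23} and \cite{San25}: change coordinates, restrict the action to the fibres to obtain a function $S$, and compare the volume with the extrema of $S$. In those papers the coordinates come from a theorem of Bottkol \cite{Bot80}, which rests on the inverse function theorem in Banach spaces (see \cite{Ker99} and \cite[Appendix B]{AB23}). The proof in \cite{San25} then derives a normal form for $\Omega$ with $C^k$-bounds, using elliptic estimates for primitives. Finally it expands the volume as a polynomial in $S$ and estimates each coefficient, at the cost of one more derivative.

None of these steps is needed here. The change of coordinates is given by the explicit formula \eqref{e:average}. The volume is not expanded: its error term is pointwise of order $|dS|^2$, and one integration by parts absorbs it. We use only Stokes' theorem, finite-dimensional calculus and basic facts about flows.

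\subsection{Main technical results}\label{s:tech}
Let $p:\Sigma\to M$ be the bundle of characteristics of $\Omega_0$. Fix a free $S^1$-action $\theta_t$ whose orbits $p_x(t):=\theta_t(x)$ are the oriented fibres, and let $R_0$ be its generator. \emph{Invariant} always refers to this action. Fix a connection form $\alpha_0$, that is, an invariant $1$-form with $\alpha_0(R_0)=1$. Then
\[
\mu:=\alpha_0\wedge\Omega_0^{n-1}
\]
is a positive volume form. By Lemma~\ref{l:embed} we may assume that
\begin{equation}\label{e:linear}
\Sigma\subset\R^N,\qquad \theta_t(x)=e^{tA}x,\qquad R_0(x)=Ax,
\end{equation}
where $A$ is a skew-symmetric matrix with $e^A=\Id$. We give $\Sigma$ the induced metric, which is invariant.

For a function $f\geq0$ on $\Sigma$, the symbols $O(f)$ and $o(f)$ denote quantities whose norm is bounded \emph{at every point} by $Cf$ and by $\epsilon f$, respectively. The constant $C$ depends only on the fixed data. The constant $\epsilon$ depends in addition on $\|\Omega-\Omega_0\|_{C^1}$ and tends to zero with it. From now on $\Omega\in\Xi^2_{C_0}(\Sigma)$, and $\|\Omega-\Omega_0\|_{C^1}$ is sufficiently small.

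Define a vector field $X$ by $\iota_X\mu=\Omega^{n-1}$. Then $\|X-R_0\|_{C^1}=o(1)$, so $X$ has no zeros and spans $\ker\Omega^{n-1}$. This line contains $\ker\Omega$, which is non-trivial because $\dim\Sigma$ is odd. Hence $\Omega$ is odd-symplectic, and its oriented characteristics are the orbits of $X$.

\subsubsection{Normal form theorem}
The first result is a pointwise version of Bottkol's normal form. It is proved directly in Section~\ref{s:nf}.

\begin{theorem}\label{t:nf}
There are a diffeomorphism $u$ of $\Sigma$ with $\dist_{C^1}(u,\Id)=o(1)$, a function $\tau=1+o(1)$, and an invariant vector field $V\perp R_0$ with $\|V\|_{C^1}=o(1)$, such that
\begin{equation}\label{e:nf}
u^*(\tau X)=R_0+V+o(|V|).
\end{equation}
Moreover, there is $\ell>0$, independent of $\Omega$, such that every closed orbit of $X$ with a period in $(1-\ell,1+\ell)$ lies in $u(\{V=0\})$.
\end{theorem}

With these $u$ and $V$ we set
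\[
S(x):=\Act_\Omega(u\circ p_x),\qquad \xi:=\iota_V\Omega_0,\qquad \beta:=\iota_{R_0}u^*\Omega .
\]
The function $S$ and the form $\xi$ are invariant, and $\|\xi\|_{C^1}=o(1)$. The following variational principle is deduced in Section~\ref{s:var}.

\begin{corollary}\label{c:var}
The following hold.
\begin{enumerate}
\item $\beta=-\xi+o(|\xi|)$ and $dS=\xi+o(|\xi|)$.
\item $\inf\Act_\Omega=\min S$ and $\sup\Act_\Omega=\max S$.
\item $\Omega$ is Zoll if and only if $S$ is constant.
\end{enumerate}
\end{corollary}

\subsubsection{A formula for the volume}
The second result, proved in Section~\ref{s:vol}, computes the deficits in \eqref{e:main} up to a factor close to one.

\begin{theorem}\label{t:vol}
For every $c\in[\min S,\max S]$,
\[
\Vol_{\Omega_0}(\Omega)-P(c)=\int_\Sigma (S-c)\,\mu+o(1)\int_\Sigma|S-c|\,\mu .
\]
\end{theorem}

\subsection{Preliminaries}\label{s:prelim}
The definitions below, including their signs and normalizations, are those of \cite{BK19}, where the dimension of $\Sigma$ is written as $2n+1$. We have $\Omega_0=p^*\omega_0$ and $d\alpha_0=p^*\nu$, where $\omega_0$ is a symplectic form and $\nu$ is a closed $2$-form on $M$. We orient $M$ by $\omega_0^{n-1}$ and write $\Omega=\Omega_0+d\alpha$.

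\subsubsection{The action}
Fix finitely many smoothly embedded closed balls whose interiors $B_i$ cover $M$ and have contractible or empty pairwise intersections. A loop $\gamma$ is \emph{short} if, inside some $p^{-1}(B_i)$, there is a homotopy $\Gamma:[0,1]\times S^1\to\Sigma$ from an oriented fibre $\gamma_0$ to $\gamma$. Its action is
\begin{equation}\label{e:action}
\Act_\Omega(\gamma):=\int_{\gamma_0}\alpha+\int_\Gamma\Omega=\int_\gamma\alpha+\int_{p\circ\gamma}\lambda_i ,
\end{equation}
where $\lambda_i$ is any primitive of $\omega_0$ on $B_i$. The last expression shows that the action does not depend on $\Gamma$ or on $i$. The numbers $\inf\Act_\Omega$ and $\sup\Act_\Omega$ are the infimum and the supremum of \eqref{e:action} over the short closed characteristics of $\Omega$.

\subsubsection{The volume}
The volume is
\begin{equation}\label{e:vol}
\Vol_{\Omega_0}(\Omega):=\Vol(\alpha):=\int_0^1\!\int_\Sigma\alpha\wedge(\Omega_0+r\,d\alpha)^{n-1}\,dr .
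\end{equation}
If a closed form $\zeta$ is added to $\alpha$, the action changes by $\int_{p_x}\zeta$, and the volume changes by
\[
\int_\Sigma\zeta\wedge\Omega_0^{n-1}=\int_{p_x}\zeta\cdot\int_M\omega_0^{n-1}.
\]
When $C_0^{n-1}=0$ the left side vanishes, so neither action nor volume depends on $\alpha$.

\subsubsection{The Zoll polynomial}
Let $c_0=[\omega_0]$, and let $e_0=[\nu]$, which is minus the real Euler class of $p$. The Zoll polynomial is\footnote{The exponent is $n-1=\frac12\dim M$, as in \cite{BK19} and in the proof in \cite[Section 2]{San25}. It is misprinted as $n-2$ in the introduction of \cite{San25}.}
\[
P(c):=\int_0^c\big\langle (c_0+te_0)^{n-1},[M]\big\rangle\,dt .
\]
It satisfies $P(0)=0$ and $P'(0)=\int_M\omega_0^{n-1}>0$.

\subsection{Applications}\label{s:appl}
Suppose that $\alpha_0$ is a Zoll contact form of period one and that $\Omega_0=d\alpha_0$. For a nearby contact form $\lambda$ put $\vol(\lambda)=\int_\Sigma\lambda\wedge d\lambda^{n-1}$. Then $\Act_{d\lambda}(\gamma)=\int_\gamma\lambda-1$ and
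\[
n\Vol_{\Omega_0}(d\lambda)=\vol(\lambda)-\vol(\alpha_0),\qquad nP(c)=\big((1+c)^n-1\big)\vol(\alpha_0).
\]
So the first inequality in \eqref{e:main} gives
\[
T_{\min}(\lambda)^n\vol(\alpha_0)\leq\vol(\lambda)
\]
for $\lambda$ that is $C^2$-close to $\alpha_0$, where $T_{\min}$ is the least period of a closed Reeb orbit. This is the inequality of \cite[Corollary 1]{ABE23}. By \cite[Proposition 3]{ABE23}, it fails for a family of contact forms converging to $\alpha_0$ in $C^1$. Hence Theorem~\ref{t:main} is false for $C^0$-neighbourhoods.

\section{Proof of Theorem \ref{t:main}}\label{s:main}
For $c=\min S$ and for $c=\max S$, the function $S-c$ does not change sign. So Theorem~\ref{t:vol} and Corollary~\ref{c:var}(2) give
\begin{align*}
\Vol_{\Omega_0}(\Omega)-P(\inf\Act_\Omega)&=(1+o(1))\int_\Sigma(S-\min S)\,\mu,\\
P(\sup\Act_\Omega)-\Vol_{\Omega_0}(\Omega)&=(1+o(1))\int_\Sigma(\max S-S)\,\mu .
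\end{align*}
Each right side is non-negative and vanishes exactly when $S$ is constant. By Corollary~\ref{c:var}(3), this proves \eqref{e:main} with its equality cases.

To obtain \eqref{e:main0} with its equality cases, it suffices to show that $P(c)$ has the sign of $c$ for every value $c$ of $S$. If $C_0^{n-1}=0$, fix a form $\sigma$ with $d\sigma=\Omega_0^{n-1}$. For the form $\tilde\alpha$ of Lemma~\ref{l:isotopy}, integration along the fibres and Stokes' theorem give
\[
\int_\Sigma S\,\mu=\int_\Sigma\tilde\alpha\wedge\Omega_0^{n-1}=\int_\Sigma(u^*\Omega-\Omega_0)\wedge\sigma=o(1).
\]
Since also $dS=o(1)$, we get $S=o(1)$, and the claim follows from $P(0)=0<P'(0)$.

If $C_0^{n-1}\neq0$, then $e_0=0$. Indeed, otherwise $c_0^{n-1}$ would be divisible by $e_0$ by Poincar\'e duality, whereas $p^*e_0=0$. In this case $P$ is linear and the claim is clear. \qed

\section{Proof of the normal form theorem}\label{s:nf}
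We follow each orbit of $X$ for one turn, undo the unperturbed rotation, and average. The displacement after one turn is a classical tool for finding closed orbits near a circle bundle; see Seifert \cite{Sei50} and Ginzburg \cite{Gin87}. The averaging is modelled on the constructions of Bochner \cite{Boc45} and of Grove and Karcher \cite{GK73} that conjugate two group actions. Here the flow of $X$ need not be a circle action, and the failure of the conjugacy turns out to be the displacement, up to a small relative error.

Using \eqref{e:linear}, we regard vector fields on $\Sigma$ as maps to $\R^N$.

\medskip\noindent\textbf{Step 1: The displacement.}
Let $\phi_t$ be the flow of $X$. Since $\|X-R_0\|_{C^1}=o(1)$, the map $(t,x)\mapsto\phi_t(x)-e^{tA}x$ is $o(1)$ in $C^1([0,2]\times\Sigma)$. The function $\langle e^{tA}x-x,Ax\rangle$ vanishes identically at $t=1$, where its $t$-derivative is $|Ax|^2>0$. Choose $\ell\in(0,1)$ so that this derivative is positive on $[1-\ell,1+\ell]\times\Sigma$. Then, for every $x$, the equation
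\[
\langle\phi_t(x)-x,Ax\rangle=0
\]
has exactly one solution $t=\tau(x)$ in $(1-\ell,1+\ell)$. By the implicit function theorem, $\tau$ is smooth and $\|\tau-1\|_{C^1}=o(1)$. For $t\in[0,1]$ put
\[
\psi_t(x):=\phi_{t\tau(x)}(x),\qquad D(x):=\psi_1(x)-x .
\]
Then $\|\psi_t-\theta_t\|_{C^1}=o(1)$ uniformly in $t$, and
\begin{equation}\label{e:perp}
\|D\|_{C^1}=o(1),\qquad \langle D(x),Ax\rangle=0 .
\end{equation}

Let $b:=d\tau(X)$. Since the flow of $X$ preserves $X$,
\begin{equation}\label{e:dpsi}
d\psi_t(X)=(1+tb)\,X\circ\psi_t .
\end{equation}
The map $X-R_0$ has Lipschitz constant $o(1)$ for the intrinsic distance of $\Sigma$, and hence for the equivalent Euclidean distance. Therefore $X\circ\psi_1-X=AD+o(|D|)$, and \eqref{e:dpsi} at $t=1$ gives
\[
dD(X)=b\,X\circ\psi_1+AD+o(|D|).
\]
Differentiate the identity in \eqref{e:perp} along $X$. As $A$ is skew-symmetric,
\begin{align*}
0&=\langle dD(X),R_0\rangle+\langle D,AX\rangle\\
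&=b\,\langle X\circ\psi_1,R_0\rangle+\langle AD,R_0-X\rangle+o(|D|).
\end{align*}
The coefficient of $b$ is $|R_0|^2+o(1)$, and the middle term is $o(|D|)$. Hence
\begin{equation}\label{e:dD}
b=o(|D|),\qquad dD(X)=AD+o(|D|).
\end{equation}

\medskip\noindent\textbf{Step 2: The diffeomorphism.}
Let $\rho$ be the nearest-point projection onto $\Sigma$ from a tubular neighbourhood. It commutes with the isometries $e^{tA}$, so $d\rho_y(Ay)=A\rho(y)$. Define
\begin{equation}\label{e:average}
a(x):=\int_0^1e^{-tA}\psi_t(x)\,dt,\qquad v:=\rho\circ a .
\end{equation}
Both maps are at $C^1$-distance $o(1)$ from $x\mapsto x$. So $v$ is a diffeomorphism of $\Sigma$, and $u:=v^{-1}$ satisfies $\dist_{C^1}(u,\Id)=o(1)$.

By \eqref{e:dpsi} and \eqref{e:dD}, we have $d\psi_t(\tau X)=(1+tb)\,\partial_t\psi_t=\partial_t\psi_t+o(|D|)$. Integrating by parts in $t$ and using $e^{-A}=\Id$, we find
\[
da(\tau X)=\int_0^1e^{-tA}\partial_t\psi_t\,dt+o(|D|)=Aa+D+o(|D|).
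\]
Both $x$ and $x+D(x)$ lie on $\Sigma$, and the segment between them is within $o(1)$ of $a(x)$. Thus
\[
D=\rho(x+D)-\rho(x)=\int_0^1d\rho_{x+sD}(D)\,ds=d\rho_{a}(D)+o(|D|).
\]
It follows that $dv(\tau X)=Av+D+o(|D|)$. Setting $Y:=u^*(\tau X)$ and $w:=D\circ u$, we obtain
\begin{equation}\label{e:Y}
Y=R_0+w+o(|w|),\qquad \|w\|_{C^1}=o(1).
\end{equation}

\medskip\noindent\textbf{Step 3: The invariant vector field.}
By \eqref{e:dD} and $\tau=1+o(1)$, we have $dw(Y)=dD(\tau X)\circ u=Aw+o(|w|)$. By \eqref{e:Y}, $dw(Y-R_0)=o(|w|)$. Hence
\[
dw(R_0)=Aw+o(|w|).
\]
This says that $w_t:=e^{-tA}\,w\circ\theta_t$ satisfies $\partial_tw_t=o(|w_t|)$. Gronwall's inequality gives $w_t=w+o(|w|)$ for $t\in[0,1]$.

Let $\Pi_x$ be the orthogonal projection of $\R^N$ onto $T_x\Sigma\cap R_0(x)^\perp$, and set
\[
V:=\Pi\int_0^1w_t\,dt=\Pi w+o(|w|).
\]
This vector field is invariant and orthogonal to $R_0$, and $\|V\|_{C^1}=o(1)$. The component of $w$ normal to $\Sigma$ is $o(|w|)$ by \eqref{e:Y}, because $Y-R_0$ is tangent to $\Sigma$. Its component along $R_0$ is also $o(|w|)$, because \eqref{e:perp} at the point $u(x)$ gives
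\[
\langle w(x),Ax\rangle=\langle w(x),A(x-u(x))\rangle .
\]
Therefore $V=w+o(|w|)$. In particular $\frac12|w|\leq|V|\leq2|w|$, and \eqref{e:Y} becomes \eqref{e:nf}.

Finally, suppose that $\phi_T(x)=x$ with $|T-1|<\ell$. Then $\tau(x)=T$ by uniqueness, so $D(x)=0$, and $V$ vanishes at $u^{-1}(x)$. \qed

\section{Proof of Corollary \ref{c:var}}\label{s:var}
(1) Since $\Omega_0$ is non-degenerate on $R_0^\perp$, the functions $|V|$ and $|\xi|$ are uniformly comparable. The form $u^*\Omega=\Omega_0+o(1)$ has $u^*(\tau X)$ in its kernel. Inserting \eqref{e:nf} gives $0=\beta+\xi+o(|\xi|)$, which is the first claim.

Let $\tilde\alpha$ be given by Lemma~\ref{l:isotopy}, and let
\begin{equation}\label{e:bar}
\bar\alpha:=\int_0^1\theta_t^*\tilde\alpha\,dt .
\end{equation}
Then $\bar\alpha$ is invariant, $S=\bar\alpha(R_0)$, and $\beta=\iota_{R_0}d\tilde\alpha$. By Cartan's formula and the invariance of $\xi$ and of the metric,
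\[
dS=-\iota_{R_0}d\bar\alpha=-\int_0^1\theta_t^*\beta\,dt=\xi+o(|\xi|).
\]
In particular, the critical set of $S$ is $\{V=0\}$.

\medskip
(2) We show that the following three families of closed curves coincide:
\begin{itemize}
\item[(a)] the curves $u\circ p_x$ with $V(x)=0$;
\item[(b)] the short closed characteristics of $\Omega$;
\item[(c)] the closed orbits of $X$ with minimal period in $(1-\ell,1+\ell)$.
\end{itemize}
If $V(x)=0$, then $V$ vanishes along $p_x$, so $u\circ p_x$ is a closed characteristic by \eqref{e:nf}. It is short by Lemma~\ref{l:isotopy}. Thus (a) is contained in (b).

Trivializing the bundle over the closed ball $\overline{B_i}$ gives a bounded closed $1$-form $\vartheta_i$ on $p^{-1}(B_i)$ with $\vartheta_i(R_0)=1$. Then $\vartheta_i(X)=1+o(1)$. A closed characteristic $\gamma$ that is homotopic to a fibre in $p^{-1}(B_i)$ has $\int_\gamma\vartheta_i=1$, so its minimal period is $1+o(1)$. Thus (b) is contained in (c).

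By the last assertion of Theorem~\ref{t:nf}, (c) is contained in (a). So the actions of the short closed characteristics are exactly the critical values of $S$, which proves (2).

\medskip
(3) If $S$ is constant, then $V=0$. The oriented characteristics of $\Omega$ are then the fibres of $p\circ u^{-1}$, so $\Omega$ is Zoll.

Conversely, let $\Omega$ be Zoll. The orbits of $X$ then form a locally trivial circle bundle, so their minimal period is a continuous function on $\Sigma$. Hence the union of the curves in (c) is open. It equals the image under $u$ of the critical set of $S$, which is closed and non-empty. Since $\Sigma$ is connected, $dS=0$ everywhere. \qed

\begin{remark}
By (c), the short closed characteristics do not depend on the chosen balls once $\Omega$ is close enough to $\Omega_0$. If more loops are admitted as short, $\inf\Act_\Omega$ can only decrease and $\sup\Act_\Omega$ can only increase, and nothing changes for Zoll forms. So Theorem~\ref{t:main} persists as long as these two numbers stay in the interval around zero on which $P$ increases, as they do in \cite[Section 2]{San25}.
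\end{remark}

\section{Proof of Theorem \ref{t:vol}}\label{s:vol}
We join $u^*\Omega$ by a segment to a Zoll form of action $c$ and integrate the first variation of the volume. Comparison with a Zoll model at the extreme actions also underlies the quasi-autonomous forms of \cite{BK19} and the quasi-invariant contact forms of \cite[Theorem 3]{ABE23}. We need the comparison only after integration over $\Sigma$, so no further change of coordinates is required. Step 3 is an integrated form of the classical bound $|df|^2\leq C\|\nabla^2f\|_{C^0}\,f$ for non-negative functions \cite{Gla63}.

\medskip\noindent\textbf{Step 1: The model.}
Let $\tilde\alpha$ and $\bar\alpha$ be as in \eqref{e:bar}, and put
\[
\kappa:=\bar\alpha-(S-c)\alpha_0,\qquad \eta:=\int_0^1t\,\theta_t^*\beta\,dt .
\]
The form $\kappa$ is invariant and $\kappa(R_0)=c$. So $\kappa=c\alpha_0+p^*\zeta$ for a $1$-form $\zeta$ on $M$, and $\iota_{R_0}d\kappa=0$. Integration along the fibres gives
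\begin{equation}\label{e:model}
\Vol(\kappa)=\int_0^1c\int_M(\omega_0+rc\,\nu+r\,d\zeta)^{n-1}\,dr=P(c).
\end{equation}
Since $\beta(R_0)=0$ and $|\xi|$ is invariant, Corollary~\ref{c:var}(1) gives
\begin{equation}\label{e:eta}
\eta(R_0)=0,\qquad \beta=O(|\xi|),\qquad \eta=O(|\xi|).
\end{equation}
By Cartan's formula, $\theta_t^*\beta=\partial_t(\theta_t^*\tilde\alpha)-d\big(\tilde\alpha(R_0)\circ\theta_t\big)$. Also $\int_0^1t\,\partial_t(\theta_t^*\tilde\alpha)\,dt=\tilde\alpha-\bar\alpha$. Hence there is a function $f$ with
\begin{equation}\label{e:split}
\tilde\alpha-\kappa=(S-c)\alpha_0+\eta+df .
\end{equation}

\medskip\noindent\textbf{Step 2: The error is quadratic.}
Let $\Theta_r:=\Omega_0+(1-r)\,d\kappa+r\,d\tilde\alpha$ for $r\in[0,1]$. Apply Lemma~\ref{l:variation} to the segment from $\kappa$ to $\tilde\alpha$. The term $df$ in \eqref{e:split} contributes nothing, because $\Theta_r$ is closed. Since $\Vol(\tilde\alpha)=\Vol_{\Omega_0}(\Omega)$, equation \eqref{e:model} yields
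\begin{equation}\label{e:deficit}
\Vol_{\Omega_0}(\Omega)-P(c)=\int_0^1\!\int_\Sigma\big((S-c)\alpha_0+\eta\big)\wedge\Theta_r^{n-1}\,dr .
\end{equation}
We have $d\tilde\alpha=u^*\Omega-\Omega_0=o(1)$, and hence $d\bar\alpha=o(1)$. We also have $dS=o(1)$, and hence $S-c=o(1)$, because $c$ is a value of $S$. So $d\kappa=o(1)$ and $\Theta_r=\Omega_0+o(1)$. In particular,
\[
\alpha_0\wedge\Theta_r^{n-1}=(1+o(1))\,\mu .
\]
Every form $\chi$ of top degree equals $\alpha_0\wedge\iota_{R_0}\chi$. Since $\iota_{R_0}\Theta_r=r\beta$, it follows from \eqref{e:eta} that
\[
\eta\wedge\Theta_r^{n-1}=-(n-1)\,r\,\alpha_0\wedge\eta\wedge\beta\wedge\Theta_r^{n-2}=O(|\xi|^2)\,\mu .
\]
Thus \eqref{e:deficit} becomes
\begin{equation}\label{e:almost}
\Vol_{\Omega_0}(\Omega)-P(c)=\int_\Sigma\Big(S-c+o(|S-c|)+O(|\xi|^2)\Big)\,\mu .
\end{equation}

\medskip\noindent\textbf{Step 3: Absorbing the error.}
Let $Z$ be the vector field dual to $\xi$ with respect to the metric. Since $\|\xi\|_{C^1}=o(1)$, we have $\operatorname{div}_\mu Z=o(1)$. By Corollary~\ref{c:var}(1), $dS(Z)\geq\frac12|\xi|^2$. Therefore
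\[
\int_\Sigma|\xi|^2\,\mu\leq2\int_\Sigma dS(Z)\,\mu=-2\int_\Sigma(S-c)\,(\operatorname{div}_\mu Z)\,\mu=o(1)\int_\Sigma|S-c|\,\mu .
\]
Inserting this into \eqref{e:almost} completes the proof. \qed

\section{Appendix: Some facts about circle actions and differential forms}
The three facts below are known. The first is a special case of the Mostow--Palais theorem, and the other two are from \cite{BK19}. We include their proofs to keep the paper self-contained.

\subsection{Equivariant embeddings}
\begin{lemma}\label{l:embed}
A closed manifold $\Sigma$ with an $S^1$-action $\theta_t$ embeds equivariantly in a finite-dimensional orthogonal representation of $S^1$.
\end{lemma}

\begin{proof}
Take any embedding $j:\Sigma\to\mathbb C^m$ and put $j_k:=\int_0^1e^{-2\pi ikt}\,j\circ\theta_t\,dt$ for $k\in\mathbb Z$. Then $j_k\circ\theta_t=e^{2\pi ikt}j_k$. As $j$ is smooth, the Fourier sums $\sum_{|k|\leq L}j_k$ converge to $j$ in $C^1$, so they are embeddings for large $L$. For such $L$, the equivariant map $(j_k)_{|k|\leq L}$ is an embedding as well.
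\end{proof}

\subsection{Variation and invariance of the volume}
\begin{lemma}\label{l:variation}
For every path $\lambda_s$ of $1$-forms,
\[
\frac{d}{ds}\Vol(\lambda_s)=\int_\Sigma\dot\lambda_s\wedge(\Omega_0+d\lambda_s)^{n-1}.
\]
\end{lemma}

\begin{proof}
Put $\Lambda_r=\Omega_0+r\,d\lambda_s$. Differentiate \eqref{e:vol}, and use Stokes' theorem to replace $\lambda_s\wedge d\dot\lambda_s$ by $\dot\lambda_s\wedge d\lambda_s$. The integrand becomes
\[
\dot\lambda_s\wedge\big(\Lambda_r^{n-1}+(n-1)\,r\,d\lambda_s\wedge\Lambda_r^{n-2}\big)=\dot\lambda_s\wedge\partial_r\big(r\Lambda_r^{n-1}\big).
\]
Now integrate over $r\in[0,1]$.
\end{proof}

\begin{lemma}\label{l:isotopy}
Let $\Omega=\Omega_0+d\alpha$, and let $u$ be a diffeomorphism sufficiently $C^1$-close to the identity. Then all the loops $u\circ p_x$ are short, and there is a $1$-form $\tilde\alpha$ with
\[
u^*\Omega=\Omega_0+d\tilde\alpha,\qquad \Vol(\tilde\alpha)=\Vol(\alpha),\qquad \int_{p_x}\tilde\alpha=\Act_\Omega(u\circ p_x).
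\]
\end{lemma}

\begin{proof}
With $\rho$ the nearest-point projection onto $\Sigma$, the maps $u_s(x):=\rho\big((1-s)x+su(x)\big)$ form an isotopy from $\Id$ to $u$ that stays $C^1$-close to $\Id$. Let $W_s$ be its generating vector field, and put
\[
\lambda_s:=\alpha+\int_0^su_r^*(\iota_{W_r}\Omega)\,dr,\qquad\tilde\alpha:=\lambda_1 .
\]
Cartan's formula gives $u_s^*\Omega=\Omega_0+d\lambda_s$. Since $\Omega^n=0$ for dimensional reasons, Lemma~\ref{l:variation} gives
\[
\frac{d}{ds}\Vol(\lambda_s)=\frac1n\int_\Sigma u_s^*\big(\iota_{W_s}\Omega^n\big)=0 .
\]
By the Lebesgue number lemma, each cylinder $\Gamma(s,t):=u_s(p_x(t))$ lies in some $p^{-1}(B_i)$. So $u\circ p_x$ is short, and
\[
\int_{p_x}\tilde\alpha=\int_{p_x}\alpha+\int_\Gamma\Omega=\Act_\Omega(u\circ p_x).\qedhere
\]
\end{proof}

\end{document}
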